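\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\II}{\boldsymbol{I}}
\newcommand{\KK}{\boldsymbol{K}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\lf}{{\ast}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Forests, Area and the $\rho$-Property in Combinatory Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinator $X$ has the \emph{$\rho$-property} when the sequence $X$, $X\,X$, $X\,X\,X,\dots$ is eventually periodic up to $\beta\eta$-equality. Nakano conjectured in 2008 that, among the terms built from $\BB$ alone, this holds exactly for the monomials $\BB^n\,\BB$. The property was known for $n\le 6$, by computer. We prove it for every $n$. More generally, finitely many monomials produce only finitely many terms under right application, in whatever order they are used. This stronger finiteness characterises the monomials, although the converse for a single term, as Nakano stated it, remains open. The proofs treat right application as an operation on the diagrams of the internal PRO of Hasegawa and Lechenne. We also show that the $\rho$-property is undecidable for $\mathbf{BCI}$-terms.
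\end{abstract}

\section{Introduction}

The composition combinator $\BB=\lambda fxy.f\,(x\,y)$ has been studied since Curry's first work on combinatory logic \cite{Cur30}. Terms built from $\BB$ alone, called \emph{$\BB$-terms}, are strongly normalising, and their equality is easy to decide. Much less is known about their behaviour under iteration. For instance, what happens if we keep feeding a term with copies of itself?

Let $X_{(1)}=X$ and $X_{(t+1)}=X_{(t)}\,X$. We say that $X$ has the \emph{$\rho$-property} when $X_{(i)}=_{\beta\eta}X_{(j)}$ for some $i<j$. Take $X=\BB$ as an example. Each $\BB_{(t)}$ has a normal form $\lambda f\vec x.f\,M_1\dots M_n$ in which the variables occur once each and in order. Writing $\lf$ for a variable, the lists $M_1,\dots,M_n$ are as follows.
$$
\begin{array}{c|l@{\qquad\qquad}c|l}
1&\lf\lf&6&\lf\lf,\ \lf\lf\\
2&\lf,\ \lf\lf&7&\lf,\ \lf\lf\lf\\
3&\lf\lf\lf&8&\lf\lf\lf\lf\\
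4&\lf,\ \lf,\ \lf\lf&9&\lf,\ \lf,\ \lf,\ \lf\lf\\
5&\lf(\lf\lf)&10&\lf\lf,\ \lf\lf
\end{array}
$$
Hence $\BB_{(6)}=_{\beta\eta}\BB_{(10)}$.

Nakano \cite{Nak08} conjectured that a $\BB$-term has the $\rho$-property if and only if it is equal to a \emph{monomial}, that is, to one of $\BB$, $\BB\,\BB$, $\BB\,(\BB\,\BB),\dots$, written $\BB^n\,\BB$. Ikebuchi and Nakano \cite{IN18,IN20} verified the property for $n\le6$ by running the iteration. For $n=6$ the first repetition comes after more than $10^{12}$ steps. They also disproved the property for some families of non-monomials. As far as we know, no monomial with $n\ge7$ was known to have it.

Our approach comes from the geometric reading of combinators due to Hasegawa \cite{Has22} and Hasegawa and Lechenne \cite{HL24}. There, a term $\lambda fx_1\dots x_m.f\,M_1\dots M_n$ is a diagram with $m$ inputs and $n$ outputs, and such terms form a monoidal category, the \emph{internal PRO}. Right application by a monomial adds one node to a diagram and removes one input wire. The interchange law determines where the node goes. We attach an \emph{area} to each diagram and compute its change from the number of interchanges. It turns out that a diagram with many nodes must lose area within a bounded number of steps.

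In this way we obtain the following results.
\begin{itemize}
\item Every monomial has the $\rho$-property. In fact, for each $n$, the products $Z_1\,Z_2\cdots Z_t$ of monomials taken from $\BB,\dots,\BB^n\,\BB$ have only finitely many values (Theorem \ref{thm:main}).
\item This finiteness is lost, for large $n$, as soon as any one non-monomial $\BB$-term is allowed as a further factor (Theorem \ref{thm:converse}).
\item The $\rho$-property is undecidable for $\mathbf{BCI}$-terms (Theorem \ref{thm:bci}). Ikebuchi and Nakano had suggested that it is decidable.
\end{itemize}
The first result settles the ``if'' half of Nakano's conjecture. We do not prove the ``only if'' half: the second result uses monomials together with the given term, whereas the conjecture uses that term alone.

\paragraph{Organisation}
Section \ref{sec:pro} recalls the internal PRO and describes right application on forests. In Section \ref{sec:runs} we introduce area and levels, and in Section \ref{sec:finite} we use them to prove finiteness. Section \ref{sec:converse} adds a non-monomial, and Section \ref{sec:bci} adds symmetry. Related work is discussed in Section \ref{sec:related}, and Section \ref{sec:concl} gives a summary and some remaining questions.

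\section{Forests in the internal PRO}\label{sec:pro}

\paragraph{Notations.}
Equality of terms means $\beta\eta$-equality, and application associates to the left. We write $\II=\lambda x.x$ and $a\circ b=\BB\,a\,b$. The $n$-fold composite of $a$ is $a^n$, with $a^0=\II$. The monomial of \emph{index} $n$ is
$$\BB_n=\BB^n\,\BB=\lambda fx_1\dots x_nyz.f\,x_1\dots x_n\,(y\,z).$$
For a set $\mathcal X$ of closed terms, $\mathcal X^+$ is the set of all $Z_1\,Z_2\cdots Z_t$ with $t\ge1$ and $Z_i\in\mathcal X$, modulo equality. So $X$ has the $\rho$-property exactly when $\{X\}^+$ is finite.

\subsection{Arity}

A closed term has \emph{arity} $m\to n$ when it equals $\lambda fx_1\dots x_m.f\,M_1\dots M_n$ with $f$ not free in any $M_i$. We use the following facts from \cite{Has22,HL24}. The operation $\circ$ is associative with unit $\II$, and
$$\BB\,\II=\II,\qquad \BB\,(a\circ b)=(\BB\,a)\circ(\BB\,b).$$
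For $a\colon m\to n$ and any $b$, we have the \emph{interchange law}
$$(\BB^m\,b)\circ a=a\circ(\BB^n\,b).$$
In diagrams, $a\circ b$ connects the outputs of $a$ to the inputs of $b$, and $\BB\,a$ puts an idle wire before those of $a$. Since $\BB_i\colon i+2\to i+1$, the interchange law gives
\begin{equation}\label{eq:swap}
\BB_i\circ\BB_v=\BB_{v+1}\circ\BB_i\qquad(i<v).
\end{equation}
Application is recovered from this structure by
\begin{equation}\label{eq:app}
(Y\circ(\BB\,Z))\,\II=Y\,(Z\circ\II)=Y\,Z.
\end{equation}

\subsection{Right application on forests}

A \emph{tree} is a leaf $\lf$ or an application of two trees. Each application is called a \emph{node}. A tree $T$ with $|T|$ leaves has $|T|-1$ nodes. It is uniquely of the form $\lf\,T_1\cdots T_c$, and $\ch(T)$ denotes the list $T_1,\dots,T_c$.

A \emph{forest} is an infinite list of trees, almost all of which are leaves. We omit trailing leaves. The forest $(T_1,\dots,T_n)$ stands for $\lambda f\vec x.f\,T_1\dots T_n$, with the leaves named $x_1,x_2,\dots$ in order. Trailing leaves do not matter by $\eta$, and distinct forests have distinct normal forms. The forest of leaves is $\II$.

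For forests $\Gamma$ and $Z$, the composite $\Gamma\circ Z$ is obtained by substituting the trees of $\Gamma$ for the leaves of $Z$. In particular, $\Gamma\circ\BB_n$ replaces the trees in positions $n+1$ and $n+2$ by their application. We call this a \emph{merge}. To avoid confusion with application inside a tree, we write $\Gamma\cdot Z$ for the term $\Gamma$ applied to $Z$.

\begin{lemma}\label{lem:forest}
For a tree $T$ and forests $\Gamma$ and $Z$, we have $(T,\Gamma)\cdot Z=(\ch(T),\,\Gamma\circ Z)$.
\end{lemma}
\begin{proof}
We have $(T,\Gamma)\circ(\BB\,Z)=(T,\Gamma\circ Z)$. Applying this to $\II$ leaves $T=x_1\,T_1\cdots T_c$ at the head, so that $x_1$ takes the role of $f$. Now use \eqref{eq:app}.
\end{proof}

It follows that every $\BB$-term is a forest with at least one node. The monomials are the forests with exactly one node.

\section{Right application by monomials}\label{sec:runs}

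\subsection{Inserting a node}

For a finite multiset $\mu=\{a_1\le\dots\le a_N\}$ of natural numbers, let
$$[\mu]=\BB_{a_N}\circ\dots\circ\BB_{a_1},\qquad h_\mu(v)=v-\#\{a\in\mu\mid a<v\}.$$
An entry $a$ represents a node with $a$ leaves to the left of its subtree. We have $h_\mu(0)=0$, $h_\mu(v+1)\le h_\mu(v)+1$ and $h_\mu(v)\to\infty$. So for $k\ge1$ there is a least $v$ with $h_\mu(v)\ge k$, and it satisfies $h_\mu(v)=k$. We denote it by $\tau_\mu(k)$. Let $\partial\mu$ be the result of deleting the zeros from $\mu$ and subtracting $1$ from the other entries.

The next lemma is the application algorithm of \cite{IN18}, expressed through $h_\mu$.

\begin{lemma}\label{lem:insert}
For $k\ge1$, we have $[\mu]\cdot\BB_{k-1}=[\partial(\mu+\{\tau_\mu(k)\})]$.
\end{lemma}
\begin{proof}
Put $v=\tau_\mu(k)$ and $j=v-k$. Exactly $j$ entries of $\mu$ are less than $v$. For $1\le i\le j$, the minimality of $v$ gives $h_\mu(k+i-1)<k$, which means $a_i<k+i-1$. By \eqref{eq:swap}, the last factor of $[\mu]\circ\BB_k$ therefore moves past $\BB_{a_1},\dots,\BB_{a_j}$ and becomes $\BB_v$. Thus $[\mu]\circ\BB_k=[\nu]$ for $\nu=\mu+\{v\}$.

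If $\nu$ has $c$ zeros, then $[\nu]=(\BB\,[\partial\nu])\circ\BB^c$. Hence $[\nu]\,\II=\BB\,[\partial\nu]\,\II=[\partial\nu]$, and \eqref{eq:app} gives the claim.
\end{proof}

\begin{definition}
Let $k\ge1$. A \emph{$k$-run} consists of finite multisets $\mu_0,\mu_1,\dots$ and numbers $k_0,k_1,\dots$ in $\{1,\dots,k\}$ such that
$$\mu_{s+1}=\partial(\mu_s+\{v_s\}),\qquad\text{where } v_s=\tau_{\mu_s}(k_s).$$
\end{definition}

By Lemma \ref{lem:insert}, $[\mu_t]=[\mu_0]\,\BB_{k_0-1}\cdots\BB_{k_{t-1}-1}$. We put $\delta_t=t+v_t$. The node created at step $t$ occurs in $\mu_s$ precisely for $t<s\le\delta_t$, and its entry there is $\delta_t-s$.

\subsection{Area}

For a $k$-run, let
$$N_s=\#\mu_s,\qquad A_s=\sum_{a\in\mu_s}(a+1),\qquad e_s=\#\{a\in\mu_s\mid a\ge v_s\}.$$
We call $A_s$ the \emph{area}. The number $e_s$ counts the factors which the new node does \emph{not} pass in the proof of Lemma \ref{lem:insert}.

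\begin{lemma}\label{lem:area}
$v_s=k_s+N_s-e_s$ and $A_{s+1}=A_s+k_s-e_s$.
\end{lemma}
\begin{proof}
The first equation is $h_{\mu_s}(v_s)=k_s$. Inserting $v_s$ adds $v_s+1$ to the area, and $\partial$ subtracts $N_s+1$. This gives the second.
\end{proof}

\begin{example}
The cycle of $\BB$ in the introduction is
$$\{0,2\}\mapsto\{1,1\}\mapsto\{0,0,0\}\mapsto\{3\}\mapsto\{0,2\}.$$
The areas are $4,4,3,4,4$, and the values of $e_s$ are $1,2,0,1$.
\end{example}

So the area grows by at most $k$ in each step. To make it fall, we need many pairs $t<s$ with $\delta_s\le\delta_t$, since the node created at $t$ is then counted by $e_s$.

\subsection{Levels}

We call $L_s=N_s+k_s$ the \emph{level} of step $s$. Levels can be compared across steps by means of the functions
$$H_s(u)=N_s+h_{\mu_s}(u-s)=(u-s)+\#\{a\in\mu_s\mid a\ge u-s\}\qquad(u\ge s).$$
By definition, $H_s(s)=N_s$ and
\begin{equation}\label{eq:first}
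H_s(u)<L_s\quad(s\le u<\delta_s),\qquad H_s(\delta_s)=L_s.
\end{equation}
For $u\ge s+1$ we have $H_{s+1}(u)=(u-s-1)+\#\{a\in\mu_s+\{v_s\}\mid a\ge u-s\}$. Therefore
\begin{equation}\label{eq:lower}
H_{s+1}(u)=\begin{cases}H_s(u)&(u\le\delta_s),\\ H_s(u)-1&(u>\delta_s).\end{cases}
\end{equation}

\begin{lemma}\label{lem:levels}
In a $k$-run, suppose that $t<s<\delta_t$.
\begin{enumerate}
\item $L_s<L_t+k$.
\item If $L_s\le L_t$, and $L_r>L_t$ whenever $t<r<s$, then $\delta_s\le\delta_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:lower} and \eqref{eq:first}, $N_s=H_s(s)\le H_t(s)<L_t$. Add $k_s\le k$.

(2) For $t<r<s$ and $r\le u\le\delta_t$ we have $H_r(u)\le H_t(u)\le L_t<L_r$. Hence $\delta_r>\delta_t$. By \eqref{eq:lower}, none of the steps $t,\dots,s-1$ changes the value at $\delta_t$. So $H_s(\delta_t)=L_t\ge L_s$, and \eqref{eq:first} gives $\delta_s\le\delta_t$.
\end{proof}

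\section{Finiteness}\label{sec:finite}

Throughout this section we fix $k\ge1$ and put
$$W=\binom{2k+2}{k+1},\qquad M=(k+1)\,W.$$

\subsection{Sequences which rise slowly}

Let $(L_t)_{t\in J}$ be integers indexed by a finite interval $J$. The \emph{parent} of $t$ is the least $s\in J$ with $s>t$ and $L_s\le L_t$. If there is none, $t$ is a \emph{root}. Let $d(t)$ be the number of proper ancestors of $t$.

\begin{lemma}\label{lem:count}
Suppose that $\#J=W$ and that $L_s<L_t+k$ for all $t<s$ in $J$. Then $\sum_{t\in J}d(t)>kW$.
\end{lemma}
\begin{proof}
Let $m_t=\min\{L_r\mid r\in J,\ r\le t\}$. Give $t$ the label $\ell(t)=L_t-m_t$, which lies in $\{0,\dots,k-1\}$.

Suppose that $t<t'$ are both roots or have the same parent. Then $L_r>L_t$ for $t<r\le t'$. So $m_{t'}=m_t$ and $\ell(t')>\ell(t)$. It follows that an index is determined by the sequence of labels on the path from its root to it.

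If $s$ is the parent of $t$, then $m_{s-1}=m_t$, so $\ell(s)=\max(0,L_s-m_t)\le\ell(t)$. Hence this sequence of labels is weakly increasing. Its length is $d(t)+1$. There are $\binom{k+i}{k}$ weakly increasing sequences of length at most $i$ over $k$ labels, including the empty one. Thus fewer than $\binom{k+i}{k}$ indices satisfy $d(t)<i$, and
$$\sum_{t\in J}d(t)\ \ge\ \sum_{i=1}^{k+1}\#\{t\mid d(t)\ge i\}\ >\ (k+1)W-\sum_{i=0}^{k+1}\binom{k+i}{k}\ =\ kW.\qedhere$$
\end{proof}

\subsection{Bounding the area}

\begin{proposition}\label{prop:descent}
In a $k$-run, if $N_s\ge M$ for all $s$ with $p\le s<p+W$, then $A_{p+W}<A_p$.
\end{proposition}
\begin{proof}
Let $J=\{p,\dots,p+W-1\}$. By Lemma \ref{lem:area}, it suffices to show $\sum_{s\in J}e_s>kW$.

If $v_s<W$ for some $s\in J$, then already $e_s=k_s+N_s-v_s>M-W=kW$.

Otherwise $s<\delta_t$ for all $s,t\in J$. By Lemma \ref{lem:levels} (1), the levels satisfy the hypothesis of Lemma \ref{lem:count}. By Lemma \ref{lem:levels} (2), we have $\delta_s\le\delta_t$ when $s$ is the parent of $t$, and hence whenever $s$ is a proper ancestor of $t$. For each such pair, the node created at $t$ has entry $\delta_t-s\ge v_s$ in $\mu_s$, so it is counted by $e_s$. Therefore $\sum_{s\in J}e_s\ge\sum_{t\in J}d(t)>kW$.
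\end{proof}

A multiset with few entries can still have a large area. The next proof shows that a run cannot keep producing such multisets.

\begin{proposition}\label{prop:bound}
In a $k$-run, $A_s\le 4MA_0+6M^2$ holds for every $s$.
\end{proposition}
\begin{proof}
Fix $T$ and let $R=\max_{s\le T}A_s$. All times below are at most $T$. We first show
\begin{equation}\label{eq:sqrt}
N_s\le N_0+2\sqrt R.
\end{equation}
Let $q=\lfloor\sqrt R\rfloor$. If $s<q$, then $N_s\le N_0+q$. If $s\ge q$, then at most $q$ nodes of $\mu_s$ were created in the last $q$ steps. Each of the others contributes at least $q+1$ to $A_{s-q}$. So $N_s\le q+R/(q+1)\le2\sqrt R$.

A node created at step $t$ contributes at most $v_t\le N_t+k$ to any later area. The nodes of $\mu_0$ contribute at most $A_0$ in total. By \eqref{eq:sqrt}, $N_s<M$ therefore implies $A_s\le E$, where
$$E=A_0+M(N_0+k+2\sqrt R).$$

We claim that $A_s\le E+kW$ for all $s\le T$, and argue by induction. Recall that the area grows by at most $k$ per step. This proves the claim if $s<W$, and also if $N_r<M$ for some $r$ with $s-W\le r<s$. In the remaining case, Proposition \ref{prop:descent} gives $A_s<A_{s-W}$.

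Hence $R\le E+kW$. Using $2M\sqrt R\le R/2+2M^2$, $N_0\le A_0$ and $kM+kW\le M^2$, we obtain $R\le4MA_0+6M^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $n\ge0$, the set $\{\BB_0,\dots,\BB_n\}^+$ is finite. It has at most $2^{11M}$ elements, where $M=(n+2)\binom{2n+4}{n+2}$. In particular, every monomial has the $\rho$-property.
\end{theorem}
\begin{proof}
Let $k=n+1$. Since $[\emptyset]=\II$, each element of the set is $[\mu_t]$ for a $k$-run with $\mu_0=\emptyset$. Proposition \ref{prop:bound} and \eqref{eq:sqrt} give $N_s\le2\sqrt6\,M<5M$ for all $s$. By Lemma \ref{lem:area}, all entries are less than $5M+k\le6M$. There are at most $\binom{11M}{5M}\le2^{11M}$ such multisets.
\end{proof}

Every $\BB$-term $Y$ is a composite of monomials, and so has the form $[\mu]$ by \eqref{eq:swap}. Only finitely many multisets have a given area. Proposition \ref{prop:bound} thus also shows that the sequence $Y$, $Y\,\BB_n$, $Y\,\BB_n\,\BB_n,\dots$ is eventually periodic.

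\section{Adding a non-monomial}\label{sec:converse}

We now show that no other $\BB$-term can be added to Theorem \ref{thm:main}. By Lemma \ref{lem:forest}, each right application by a monomial spends one leaf and performs one merge. We begin by stating this in a form that controls the indices.

\begin{lemma}\label{lem:spend}
Let $\Delta$ be a finite list of trees with $f$ leaves in total. Suppose that $f$ merges turn a forest $\Gamma$ into $\Gamma'$, and that only the first $g$ trees of $\Gamma'$ can have nodes. Then $(\Delta,\Gamma)$ is carried to $\Gamma'$ by right applications of monomials of index less than $g+2f$.
\end{lemma}
\begin{proof}
Each merge is composition with some $\BB_i$, where $i<g+f$. If $\Delta$ consists of $p\ge1$ trees, then Lemma \ref{lem:forest} gives $(\Delta,\Gamma)\cdot\BB_{p-1+i}=(\Delta',\Gamma\circ\BB_i)$, where $\Delta'$ has one leaf fewer. Repeat this $f$ times, noting that $p\le f$ throughout.
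\end{proof}

Fix a forest $X$ with $d\ge2$ nodes. We distinguish two cases.
\begin{itemize}
\item[(a)] The first tree of $X$ is not a leaf. Write $X=(\lf\,(\lf\,\vec E)\,\vec F,\ \vec G)$.
\item[(b)] The first tree of $X$ is a leaf. Write $X=(\lf,\vec G)$, and let $\vec E$ and $\vec F$ be empty.
\end{itemize}
Here $\vec E$, $\vec F$ and $\vec G$ are finite lists of trees, and $\vec G$ has no trailing leaves. Put $\epsilon=1$ if $\vec G$ is non-empty, and $\epsilon=0$ otherwise. In both cases the lengths of the lists satisfy $\#\vec E+\#\vec F+\epsilon\le d-1$.

Let $\vec H$ consist of the product $G_1\,G_2\cdots$ of the trees of $\vec G$, if there are any, followed by enough leaves to make
$$\vec P=(\vec F,\vec H,\vec E)$$
a list of exactly $d-1$ trees. Let $Q=P_1\cdots P_{d-1}$ and $q=|Q|$. For trees $T$ and $V$, define a tree and a forest by
$$\Phi(T)=Q\,T\,\vec P,\qquad S(T,V)=(\ch(Q),\ T,\ \vec P,\ Q\,V\,\vec F,\ \vec G).$$
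Then $|\Phi(T)|=|T|+2q$ and $\ch(\Phi(T))=(\ch(Q),T,\vec P)$. For example, $X=\BB\circ\BB$ gives $\Phi(T)=\lf\,T\,\lf$ and $S(T,V)=(T,\ \lf,\ \lf\,V\,\lf)$.

\begin{lemma}\label{lem:moves}
There is an $n$, depending only on $X$, such that right applications of $X,\BB_0,\dots,\BB_n$ carry
\begin{enumerate}
\item $S(\Phi(T),V)$ to $S(T,\Phi(V))$, for all $T$ and $V$;
\item $S(T,V)$ to $S(V,T')$, whenever $|T|\le2q$ and $|T'|=|T|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Gamma=(\vec P,\ Q\,V\,\vec F,\ \vec G)$ and $U=Q\,V\,\vec F\,\vec H$. Let $\Gamma'$ be $(Q,U)$ in case (a) and $(Q\,U)$ in case (b). Then $\Gamma'$ arises from $\Gamma$ by merges, some of which use trailing leaves. Since $U\,\vec E=\Phi(V)$, in both cases
$$\Gamma'\circ X=(Q\,\Phi(V)\,\vec F,\ \vec G).$$
The list $\vec P$ has $q-d+1$ nodes, so this forest has $2q-(q-d+1)=q+d-1$ more nodes than $\Gamma$. Of these, $d$ come from $X$. Hence the number of merges is $q-1$, which is the number of leaves in $\ch(Q)$.

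By Lemma \ref{lem:spend}, monomials carry $S(\Phi(T),V)=(\ch(Q),\Phi(T),\Gamma)$ to $(\Phi(T),\Gamma')$. One right application of $X$ then gives $S(T,\Phi(V))$.

(2) The forest $(\Phi(V),\ Q\,T'\,\vec F,\ \vec G)$ arises from $(Q\,V\,\vec F,\ \vec G)$ by merges: first complete $\Phi(V)$, and then build the other trees from trailing leaves. Counting nodes, the number of merges is
$$(|V|+2q-1)+(|T'|-|V|)=2q+|T|.$$
The list $(\ch(Q),T,\vec P)$ has $2q+|T|-1$ leaves, so Lemma \ref{lem:spend} performs all merges but the last. The last merge does not involve $\Phi(V)$, because $Q\,T'\,\vec F$ is not a leaf. One more right application of a monomial performs it and replaces $\Phi(V)$ by $\ch(\Phi(V))$. The result is $S(V,T')$.

In both parts, the numbers $f$ and $g$ of Lemma \ref{lem:spend}, and the position of the last merge, are bounded in terms of $X$.
\end{proof}

\begin{theorem}\label{thm:converse}
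A $\BB$-term $X$ is equal to a monomial if and only if $\{X,\BB_0,\dots,\BB_n\}^+$ is finite for every $n$.
\end{theorem}
\begin{proof}
For a monomial, this is Theorem \ref{thm:main}. Otherwise $X$ has $d\ge2$ nodes. Choose trees $T_1,\dots,T_{2q}$ with $|T_i|=i$, and put $T_{i+2q}=\Phi(T_i)$ for $i\ge1$. By Lemma \ref{lem:moves}, we can pass from $S(T_i,T_j)$ to $S(T_{i-2q},T_{j+2q})$ if $i>2q$, and to $S(T_j,T_{i+1})$ if $i\le2q$.

The first move preserves $i+j$ and cannot be repeated forever. The second increases $i+j$. So forests with arbitrarily many nodes are reached from $S(T_1,T_1)$. Finally, $S(T_1,T_1)$ is reached from $\II$ by Lemma \ref{lem:spend}, with a list of leaves as $\Delta$. Enlarging $n$ to cover these initial steps completes the proof.
\end{proof}

\section{Adding symmetry}\label{sec:bci}

With $\CC=\lambda fxy.f\,y\,x$, the internal PRO becomes symmetric \cite{Has22}. Every closed linear lambda term can be effectively translated into an equal \emph{$\mathbf{BCI}$-term}, that is, a combination of $\BB$, $\CC$ and $\II$. We show that right application can then run a machine. Both the program and its configurations will be tuples $\tup{a_1,\dots,a_n}=\lambda f.f\,a_1\dots a_n$, which have arity $0\to n$.

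A machine has instructions $1,\dots,r$, with $r\ge2$, and three counters $(x,y,z)$. It starts at instruction $1$ with all counters zero. There are three kinds of instruction.
\begin{itemize}
\item $\mathrm{inc}(j)$ increments $x$ and goes to $j$.
\item $\mathrm{rot}(j)$ replaces $(x,y,z)$ by $(y,z,x)$ and goes to $j$.
\item $\mathrm{dec}(j,j')$ goes to $j$ if $x=0$, and otherwise decrements $x$ and goes to $j'$.
\end{itemize}
Whether a machine visits only finitely many configurations is $\Sigma^0_1$-hard. Indeed, halting from zero counters is $\Sigma^0_1$-complete for two-counter machines \cite{Min67}. We can simulate such a machine, count its steps in the third counter, and replace halting by a $\mathrm{rot}$ instruction which goes to itself.

Let $m=3r+2$. Write $a^{[l]}$ for $a\,\II\cdots\II$ with $l$ arguments. We call $a$ \emph{erasable} if $a^{[m]}=\II$; it suffices that $a^{[l]}=\II$ for some $l\le m$. For $1\le i\le r$, define the linear terms
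$$
\begin{array}{c}
\sigma_i=\lambda x_0\dots x_r.\,x_0^{[m]}\cdots x_{i-1}^{[m]}\,x_{i+1}^{[m]}\cdots x_r^{[m]}\,x_i,\\[4pt]
\mathbf t=\lambda xy.y^{[m]}\,x,\qquad \mathbf f=\lambda xy.x^{[m]}\,y,\qquad
\overline0=\tup{\mathbf t,\II},\qquad\overline{n+1}=\tup{\mathbf f,\overline n}.
\end{array}
$$
Each of $\sigma_i$, $\mathbf t$ and $\mathbf f$ selects one argument, provided that the others are erasable. A configuration is represented by $\tup{\sigma_i,\overline x,\overline y,\overline z}$. Distinct selectors are unequal, and a tuple determines its components, so distinct configurations give unequal terms. Let $Y_0$ represent the initial configuration. Put
$$Z_j=\lambda xyz.\tup{\sigma_j,\tup{\mathbf t,x},y,z},\qquad D_j=\lambda xyz.\tup{\sigma_j,x,y,z}.$$
For $1\le i\le r$, represent instruction $i$ by
$$
G_i=\begin{cases}
\lambda xyz.\tup{\sigma_j,\tup{\mathbf f,x},y,z}&\text{for }\mathrm{inc}(j),\\
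\lambda xyz.\tup{\sigma_j,y,z,x}&\text{for }\mathrm{rot}(j),\\
\lambda x.x\,\tup{Z_j,D_{j'}}&\text{for }\mathrm{dec}(j,j').
\end{cases}
$$
Finally, let $G_0=\lambda x_0\dots x_{2r}.\,x_0^{[m]}\cdots x_{2r}^{[m]}\,Y_0$.

\begin{lemma}\label{lem:erase}
The terms $G_0,\dots,G_r$ are erasable.
\end{lemma}
\begin{proof}
We have $\tup{\mathbf t,\II}^{[2]}=\tup{\mathbf f,\II}^{[2]}=\II$. Also $\tup{\sigma_j,u,\II,\II}^{[r-1]}=\II$ for every erasable $u$. Hence $a^{[r+2]}=\II$ when $a$ is $D_j$ or represents $\mathrm{inc}$ or $\mathrm{rot}$.

Next, $\tup{\mathbf t,D_{j'}}^{[2]}=D_{j'}$ and $r+4\le m$, so $\tup{\mathbf t,D_{j'}}$ is erasable. For $\mathrm{dec}(j,j')$ we have $G_i^{[4]}=\tup{\sigma_j,\tup{\mathbf t,D_{j'}},\II,\II}$, and thus $G_i^{[r+3]}=\II$.

Finally, $G_0^{[2r+1]}=Y_0$, $Y_0^{[r-1]}=\overline0$ and $\overline0^{[2]}=\II$. Together these use $m$ arguments.
\end{proof}

\begin{theorem}\label{thm:bci}
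The $\rho$-property of $\mathbf{BCI}$-terms is $\Sigma^0_1$-complete, and hence undecidable.
\end{theorem}
\begin{proof}
The property is $\Sigma^0_1$ by definition. Given a machine, let $X=\tup{G_0,\dots,G_r}$, which is closed and linear. By Lemma \ref{lem:erase},
$$X\,X=G_0\,G_0\,G_1\cdots G_r\,G_1\cdots G_r=Y_0$$
and
$$\tup{\sigma_i,\overline x,\overline y,\overline z}\,X=\sigma_i\,G_0\cdots G_r\,\overline x\,\overline y\,\overline z=G_i\,\overline x\,\overline y\,\overline z.$$
The last term represents the next configuration. This is immediate for $\mathrm{inc}$ and $\mathrm{rot}$. For $\mathrm{dec}$, it follows from $G_i\,\overline0=Z_j\,\II$ and $G_i\,\overline{n+1}=D_{j'}\,\overline n$, where we use that $D_{j'}$ and $Z_j$ are erasable, both yielding $\II$ after $r+2$ arguments.

So $X_{(t+2)}$ represents the configuration after $t$ steps. Therefore $X$ has the $\rho$-property exactly when the machine visits finitely many configurations.
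\end{proof}

The same holds for $\mathbf{BCK}$-terms, since $\II=\CC\,\KK\,\KK$ for $\KK=\lambda xy.x$.

\section{Related Work}\label{sec:related}

\subsection{Repetitive right application}

Ikebuchi and Nakano \cite{IN18,IN20} axiomatised the equality of $\BB$-terms. The normal forms $[\mu]$, which they call decreasing polynomials, and the procedure behind Lemma \ref{lem:insert} are theirs. They combined this procedure with cycle detection to treat $n\le6$. The area, the levels and the argument of Section \ref{sec:finite} replace that search by a proof which is uniform in $n$.

For the converse, they found invariant sets of trees which show that the terms $(\BB^k\,\BB)^{(k+2)n}$ with $n\ge1$, and a few others, lack the $\rho$-property. For those terms their conclusion is stronger than Theorem \ref{thm:converse}, as it needs no auxiliary monomials. Our theorem covers every non-monomial.

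\subsection{Internal PROs and forests}

We use the planar part of the theory of arities in \cite{Has22,HL24}. Hasegawa and Lechenne apply that theory to braids, twists and trace, and do not consider the $\rho$-property. Equation \eqref{eq:swap} is, up to the order of composition, the defining relation of the positive monoid of Thompson's group $F$ \cite{CFP96}. The description of this monoid by forests is well known \cite{BB05}. The labelling in Lemma \ref{lem:count} is in the spirit of the usual proofs of the Erd\H{o}s--Szekeres theorem on monotone subsequences.

\subsection{Computing with linear terms}

Discarding a linear term by applying it to identities is a known device, as is the use of linear terms for finite control; see Mackie, Rom\'an and Abramsky \cite{MRA93} and Mairson \cite{Mai04}. A single linear term can only perform a bounded computation. In Section \ref{sec:bci}, each right application supplies a fresh copy of the program.

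\section{Summary and future work}\label{sec:concl}

\paragraph{Summary}
We have described right application by a monomial as the insertion of a node in a diagram of the internal PRO. The interchange law gives an exact formula for the change of area, and comparing levels shows that the area stays bounded. Hence every $\BB^n\,\BB$ has the $\rho$-property. The finiteness survives when monomials are mixed, and in that form it characterises the monomials. With symmetry, the $\rho$-property becomes undecidable.

\paragraph{Future work}
The main remaining question is the ``only if'' half of Nakano's conjecture. Our construction in Section \ref{sec:converse} uses monomials to keep the forest in a prescribed shape, and we do not know how to dispense with them. If that half holds, then by Theorem \ref{thm:main} the $\rho$-property of a $\BB$-term is decided by counting its nodes.

The bound in Theorem \ref{thm:main} is doubly exponential in $n$, and is far above the cycle lengths found by computer. It would be good to know their true growth. Another question is whether Theorem \ref{thm:bci} holds for planar terms, since our encoding of configurations relies on exchanging variables.

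\end{document}
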